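# The optimal rate for robustifying Bayesian auctions with approximately low-rank priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller has a Bayesian incentive compatible (BIC) auction for a $k$-dimensional model of $n$ bidders. Each bidder's true prior is unknown and lies within Prokhorov distance $\varepsilon$ of the model. The seller wants one mechanism whose incentive error and per-bidder revenue loss are at most $\eta$ for all such priors. The best previous rate was $\eta=O(\sqrt{n\varepsilon}+n\varepsilon)$. We show that, for every fixed $k$, the optimal rate is
$$\Theta\Big(\min\Big\{1,\ n^{1/4}\sqrt\varepsilon+n\varepsilon,\ (n\varepsilon^2)^{1/(k+3)}\Big\}\Big).$$
The upper bound holds for every design matrix and every $\ell_p$ norm, including $p=\infty$. It asks each bidder at most $k$ fixed queries and has no dependence on singular values. The lower bound holds even if bidders report their entire types.

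## 1. Introduction

### 1.1 Setting

We use the model of Cai and Daskalakis [CD] and Boutsikas, Drineas, Mertzanidis, Psomas and Verma [BDMPV].

A seller offers finitely many items to $n$ quasi-linear bidders. Bidder $i$ has a type $t\in\mathbb R^d$ and a value $v_i(t,S)\ge0$ for each bundle $S$, with $v_i(t,\emptyset)=0$ and
$$|v_i(t,S)-v_i(t',S)|\le L\|t-t'\|_\infty .$$

The model consists of a nonzero matrix $A\in\mathbb R^{d\times k}$ and a product distribution $F=\prod_iF_i$, with each $F_i$ supported in $[0,1]^k$. A latent type $z$ stands for the type $Az$. Let $\|A\|$ be the largest $\ell_1$ norm of a row of $A$. Let $H$ bound $v_i(Az,S)$ for $z\in[0,1]^k$. If $v_i(0,\cdot)=0$, one can take $H=L\|A\|$.

The seller has query access to a mechanism $\widehat M$ for latent types, with random bundles $X_i(z)$ and payments $P_i(z)\ge0$. On the support of $F$, it is BIC for $F$ and ex-post individually rational (IR). Utilities are always averaged over a mechanism's own coins.

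Fix $p\in[1,\infty]$ and $\varepsilon\in(0,1]$. A product prior $D=\prod_iD_i$ is **admissible** if, for each $i$, there is a coupling of $t\sim D_i$ and $z\sim F_i$ with
$$\Pr[\|t-Az\|_p>\varepsilon]\le\varepsilon .$$
By Strassen's theorem, this says that the $\ell_p$ Prokhorov distance is at most $\varepsilon$.

The *regret* of a type is the largest expected gain it can obtain by deviating when the others are truthful. A mechanism is *$(\eta,\mu)$-BIC* for $D$ if each bidder's regret exceeds $\eta$ with probability at most $\mu$. As in earlier work, revenue is computed under truthful play.

**Definition.** A mechanism $M$ with nonnegative payments, which does not depend on $D$, is **$(\eta,\mu)$-robust** if:

1. it is $(\eta,\mu)$-BIC for every admissible $D$;
2. $\mathrm{Rev}(M,D)\ge \mathrm{Rev}(\widehat M,F)-n\eta$ for every admissible $D$;
3. it is ex-post IR for every type within $\ell_p$ distance $\varepsilon$ of the column space of $A$.

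The theorems of [CD, BDMPV] state IR without qualification, but their arguments establish it for the valuation reconstructed from the bidder's answers. Our mechanism has that property as well. Some qualification is needed, because a type far from the model may value an unqueried bundle at zero.

### 1.2 Previous results

An *$(\varepsilon,\zeta,p)$-query protocol* interacts with one bidder and outputs $Q(t)\in\mathbb R^k$, such that $\|t-Az\|_p\le\varepsilon$ implies $\|Q(t)-z\|_p\le\zeta$. As in [BDMPV], we make comparisons for fixed $k$. Each result below loses $O(n\eta)$ revenue.

- **Brustle, Cai and Daskalakis [BCD]** let bidders report their whole types. For fixed dimension and scale they obtain $\eta=O(\sqrt{n\varepsilon}+n\varepsilon)$ and $\mu=0$.
- **[CD, Theorem 1]** takes a protocol with $p=\infty$ and $\zeta\ge\varepsilon$. It gives $\eta=O(L\varepsilon+L\|A\|(\sqrt{n\zeta}+n\zeta))$ and $\mu=\varepsilon$. Protocols are constructed there for special classes of matrices.
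- **[BDMPV, Theorems 2 and 3]** use weaker access to $\widehat M$ and give $\eta=O(nL\|A\|\sqrt\zeta)$ and $\mu=O(\sqrt\zeta)$. For finite integers $p$ they construct protocols with $\zeta=O(\varepsilon/\sigma_{\min,p}(A))$, where $\sigma_{\min,p}(A)=\min_{\|z\|_p=1}\|Az\|_p$. With failure probability $\beta$, these use $O(k\log k\log(n/\beta))$ queries for $p\le2$ and $O(k^{p/2}\log^3k\log(n/\beta))$ queries for $p\ge3$.

Makur et al. [MMPT] study total variation perturbations and give tight examples for the degradation of a fixed mechanism. I know of no earlier matching lower bound for the problem above.

### 1.3 New results

Our mechanisms call $\widehat M$ once and use ordinary samples from the $F_i$. They need no conditional sampler, nearest-neighbour oracle or best-response oracle. They use nothing about the valuations except $L$ and $H$. All constants hidden in our bounds are absolute.

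**Theorem 1.** Let $A$ and $p\in[1,\infty]$ be arbitrary.

(a) Given an $(\varepsilon,\zeta,p)$-query protocol, there is an $(\eta,2\varepsilon)$-robust mechanism that runs it once per bidder, with
$$\eta=O\big(L\varepsilon+nH\varepsilon+(kn)^{1/4}\sqrt{L\|A\|H\zeta}\,\big).$$

(b) There is an $(\eta,2\varepsilon)$-robust mechanism that asks each bidder for $\operatorname{rank}(A)\le k$ fixed entries of her type, with
$$\eta=O\big(nH\varepsilon+k^{3/4}n^{1/4}\sqrt{LH\varepsilon}\,\big).$$

Part (a) replaces the term $n\sqrt\zeta$ of [BDMPV], and the term $\sqrt{n\zeta}$ of [CD], by $n^{1/4}\sqrt\zeta$. Part (b) also removes $\sigma_{\min,p}$, the $k^{p/2}$ query cost and the restriction $p<\infty$. For arbitrary valuations, encoded by $v(t,S)=t_S$, its queries are value queries.

Call an instance *normalized* if $L,H,\|A\|\le1$, and put
$$\rho=\min\big\{1,\ n^{1/4}\sqrt\varepsilon+n\varepsilon,\ (n\varepsilon^2)^{1/(k+3)}\big\}.$$

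**Theorem 2.** Let $n\ge2$, $k\ge1$, $\varepsilon\in(0,1]$ and $p\in[1,\infty]$.

(a) Every normalized instance has an $(O(k\rho),3\rho)$-robust mechanism that asks each bidder for at most $k$ fixed entries.

(b) There is a normalized instance, with $A=I_k$ and monotone valuations, in which every $(\eta,\mu)$-robust mechanism with $\mu<1/100$ has $\eta=\Omega(\rho)$. This holds with unlimited communication and computation.

For fixed $k$ the optimal rate is therefore:

| Range of $\varepsilon$ | Optimal order of $\eta$ |
|---|---|
| $\varepsilon\le n^{-3/2}$ | $n^{1/4}\sqrt\varepsilon$ |
| $n^{-3/2}\le\varepsilon\le n^{-(k+2)/(k+1)}$ | $n\varepsilon$ |
| $n^{-(k+2)/(k+1)}\le\varepsilon\le n^{-1/2}$ | $(n\varepsilon^2)^{1/(k+3)}$ |
| $\varepsilon\ge n^{-1/2}$ | $1$ |

In particular, vanishing error can be guaranteed **if and only if $\varepsilon=o(n^{-1/2})$**. The earlier bounds required $\varepsilon=o(1/n)$.

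**Credit for techniques.** The plan of rounding a report, resampling from the model and discounting the payment comes from [BCD]. Hellinger distance for product priors was used in the sample complexity of auctions by Guo et al. [GHTZ]. The squared-cosine profile below is the classical minimizer of Fisher information on an interval. Our queries form a barycentric spanner in the sense of Awerbuch and Kleinberg [AK].

## 2. Upper bounds

For discrete distributions write $h(P,Q)=\|\sqrt P-\sqrt Q\|_2$. We use the following standard facts: $\mathrm{TV}\le h$; both $\mathrm{TV}$ and $h^2$ are subadditive over products and jointly convex; and neither increases when the same random map is applied to both arguments.

### 2.1 Sketches

We never need to recover the latent vector. A *sketch* is a linear map $B:\mathbb R^k\to\mathbb R^r$, with $1\le r\le k$, together with a protocol whose truthful output $x(t)\in\mathbb R^r$ satisfies:

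- **(S1)** $\|t-Az\|_p\le\varepsilon$ implies $\|x(t)-Bz\|_2\le\omega$.
- **(S2)** $L\|Az\|_\infty\le\Lambda\|Bz\|_\infty$ for all $z\in\mathbb R^k$.
- **(S3)** $B[0,1]^k$ lies in an axis-parallel cube of side $R$.

An $(\varepsilon,\zeta,p)$-query protocol is a sketch with $B=I$, $\omega=\sqrt k\,\zeta$, $\Lambda=L\|A\|$ and $R=1$.

**Lemma 3.** Every $A$ has a sketch that reads $r=\operatorname{rank}(A)$ fixed entries, with $\omega=\sqrt k\,\varepsilon$, $\Lambda=kL$ and $R=\|A\|$.

*Proof.* Let $B$ consist of $r$ rows of $A$ that span a parallelepiped of maximum $r$-dimensional volume. Let $x(t)$ be the corresponding entries of $t$. By Cramer's rule and maximality, every row of $A$ is a combination of the rows of $B$ with coefficients in $[-1,1]$. This gives (S2). In (S1), each coordinate of $x(t)-Bz$ has absolute value at most $\varepsilon$. For (S3), a row $a$ maps $[0,1]^k$ onto an interval of length $\|a\|_1$. ∎

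If each answer has error at most $\varepsilon'$, the same proof gives $\omega=\sqrt k(\varepsilon+\varepsilon')$.

### 2.2 The mechanism

Fix a sketch, a grid width $\delta>0$ and a threshold $\tau\in(0,1/2]$.

**Smooth rounding.** Round $x\in\mathbb R^r$ to $\delta\mathbb Z^r$ independently in each coordinate. A coordinate $\delta(j+s)$, with $j\in\mathbb Z$ and $s\in[0,1)$, goes to $\delta j$ with probability $\cos^2(\pi s/2)$. Otherwise it goes to $\delta(j+1)$.

**Labels.** Let $f_i$ be the law of the rounding of $Bz$ for $z\sim F_i$. Fix any set $\Gamma_i$ with
$$\{y:f_i(y)\ge2\tau\}\subseteq\Gamma_i\subseteq\{y:f_i(y)\ge\tau\}.\tag{1}$$
The random *label* of $x$ is defined as follows. With probability $\tau$ it is $\bot$. Otherwise round $x$ to $y$. If $\Gamma_i$ has a point at $\ell_\infty$ distance at most $\delta$ from $y$, the label is the nearest such point, with ties broken by a fixed rule. If there is no such point, the label is $\bot$.

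Let $K_i(x)$ be the law of the label of $x$, and let $Q_i^0=\mathbb E_{z\sim F_i}K_i(Bz)$. By (1),
$$Q_i^0(y)\ge\tau/2\qquad\text{for every }y\in\Gamma_i\cup\{\bot\}.\tag{2}$$

**Lemma 4.** $h(K_i(x),K_i(x'))\le2\|x-x'\|_2/\delta$.

*Proof.* In one coordinate, the vector of square roots of the rounding probabilities is $\cos(\pi s/2)e_j+\sin(\pi s/2)e_{j+1}$. As the input moves along the real line, this vector traces a continuous curve in $\ell_2(\mathbb Z)$ at speed $\pi/(2\delta)\le2/\delta$. Sum the squared distances over the coordinates. Passing from the rounded point to the label cannot increase $h$. ∎

Put $\alpha=L\varepsilon+\Lambda(\omega+4\delta)$. The mechanism $M$ is:

1. Run the sketch privately with each bidder $i$, and draw a label $Y_i$ of its output.
2. Draw fresh samples $z\sim F_i$, each with a fresh label of $Bz$, until that label equals $Y_i$. Call the last sample the *surrogate* $z_i'$.
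3. Run $\widehat M$ on $z'$. If $Y_i=\bot$, bidder $i$ gets nothing and pays nothing. Otherwise she gets $X_i(z')$ and pays $(P_i(z')-\alpha)_+$.

By (2), step 2 takes at most $2/\tau$ samples per bidder in expectation.

**Proposition 5.** Let
$$\Delta=\frac{2\sqrt n\,\omega}{\delta}+\min\Big\{n\varepsilon,\ 2\varepsilon\sqrt{n/\tau}\Big\},\qquad \nu=2\tau\Big(4+\frac{2R}\delta\Big)^r .$$
Then $M$ is $(4\alpha+4H\Delta+2H\nu,\ \varepsilon+\nu)$-robust.

*Proof.* Fix an admissible $D$ and its couplings.

**Step 1: under truthful play, the law of $z'$ is within total variation $\Delta$ of $F$.**

Let $Q_i$ be the law of $Y_i$. For the coupled pair $(t,z)$, put $\bar x=Bz$ if $\|t-Az\|_p\le\varepsilon$, and $\bar x=x(t)$ otherwise. Let $Q_i'=\mathbb EK_i(\bar x)$.

We always have $\|x(t)-\bar x\|_2\le\omega$. Lemma 4 and convexity give $h(Q_i,Q_i')\le2\omega/\delta$. Therefore
$$\mathrm{TV}\Big(\prod_iQ_i,\prod_iQ_i'\Big)\le2\sqrt n\,\omega/\delta .$$

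Next, $\bar x=Bz$ with probability at least $1-\varepsilon$, so $\mathrm{TV}(Q_i',Q_i^0)\le\varepsilon$. The positive and negative parts of $Q'_i-Q_i^0$ thus each have mass at most $\varepsilon$. By (2),
$$h^2(Q_i',Q_i^0)\le\sum_y\frac{(Q_i'(y)-Q_i^0(y))^2}{Q_i^0(y)}\le\frac{4\varepsilon^2}\tau .$$
Hence $\mathrm{TV}(\prod_iQ_i',\prod_iQ_i^0)\le\min\{n\varepsilon,2\varepsilon\sqrt{n/\tau}\}$.

The surrogate has the conditional law of $z\sim F_i$ given its label. Labels drawn from $\prod_iQ_i^0$ would therefore give $z'\sim F$ exactly. The claim follows from the triangle inequality.

**Step 2: individual rationality.**

Suppose $\|t-Az\|_p\le\varepsilon$, the bidder is truthful, and $Y_i\ne\bot$. The label is within $\ell_\infty$ distance $2\delta$ of both $x(t)$ and $Bz_i'$. So $\|B(z-z_i')\|_\infty\le\omega+4\delta$, and for every bundle $S$,
$$|v_i(t,S)-v_i(Az,S)|+|v_i(Az,S)-v_i(Az_i',S)|\le\alpha.\tag{3}$$
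By IR of $\widehat M$ and nonnegativity of values, her expected value given $z'$ is at least $(P_i(z')-\alpha)_+$. This proves IR. The same argument applies to the reconstructed type $Az$ with $Bz=x(t)$, for any $t$.

**Step 3: most types are rarely excluded.**

Call a half-open grid cell *heavy* if it contains $Bz$, for $z\sim F_i$, with probability at least $2^{r+1}\tau$. By (S3), at most $(2+R/\delta)^r$ cells have positive probability. The cells that are not heavy therefore have total probability at most $\nu$.

Call $t$ *good* if $\|t-Az\|_p\le\varepsilon$ for some $z\in\operatorname{supp}F_i$ with $Bz$ in a heavy cell. We call such a $z$ an *anchor* of $t$. A type drawn from $D_i$ is good with probability at least $1-\varepsilon-\nu$.

Points of a cell round to its $2^r$ corners. So a heavy cell has a corner with $f_i\ge2\tau$, and this corner lies in $\Gamma_i$. All other corners are within $\delta$ of it. Thus $K_i(Bz)(\bot)=\tau$ for an anchor $z$. By Lemma 4, a good type satisfies
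$$\Pr[Y_i=\bot\mid t]\le\tau+2\omega/\delta\le\nu+\Delta.\tag{4}$$

**Step 4: incentives.**

Let $U(z\to z'')$ be the interim utility in $\widehat M$, under $F_{-i}$, of latent type $z$ reporting $z''$. Put $U(z)=U(z\to z)\in[0,H]$. Fix a good type $t$ with anchor $z$. Whatever strategy she uses, $(Y_i,z_i')$ is independent of $z_{-i}'$.

Suppose she obtains a label other than $\bot$, with surrogate $z''$. Given $z'_{-i}$, her utility exceeds that of $z$ reporting $z''$ in $\widehat M$ by at most $L\varepsilon+\alpha\le2\alpha$. The latter utility lies in $[-H,H]$. By Step 1 and BIC, her expected utility is at most
$$U(z)+2\alpha+2H\Delta.\tag{5}$$
The label $\bot$ gives utility zero, so (5) bounds the utility of every strategy.

Now suppose she is truthful and $Y_i\neq\bot$. By (3) and Step 1, her expected utility given $z'_i$ is at least $U(z_i')-\alpha-H\Delta$. By BIC and (3),
$$U(z_i')\ge U(z_i'\to z)\ge U(z)-\alpha .$$
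Using (4), her overall truthful utility is at least $U(z)-2\alpha-H\Delta-H(\nu+\Delta)$. Her regret is therefore at most $4\alpha+4H\Delta+H\nu$.

**Step 5: revenue.**

Bidder $i$ pays at least
$$P_i(z')-\alpha-H\cdot\mathbf 1[t_i\text{ is not good, or }Y_i=\bot].$$
The event in the indicator has probability at most $\varepsilon+\nu+\tau+2\omega/\delta\le\Delta+2\nu$. By Step 1, $\mathbb EP_i(z')\ge\mathbb E_FP_i-H\Delta$. The loss per bidder is at most $\alpha+2H\Delta+2H\nu$. ∎

**Finding $\Gamma_i$ from samples.** Let $\Gamma_i$ consist of the grid points with empirical frequency at least $3\tau/2$ among $T$ private samples from $f_i$. The support of $f_i$ has at most $(3+R/\delta)^r$ points. By Hoeffding's inequality,
$$T=O\big(\tau^{-2}\log(n(3+R/\delta)^r/\varepsilon)\big)$$
samples ensure (1) for all bidders with probability at least $1-\varepsilon$.

If (1) fails, every label still has positive model probability. The mechanism therefore still terminates, and Step 2 still applies. In that event the revenue is nonnegative and a good type has regret at most $H+L\varepsilon$. The set of good types does not depend on $\Gamma_i$. Including this sampling in the mechanism thus increases $\eta$ by at most $\varepsilon(H+L\varepsilon)$, which the bounds below absorb.

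### 2.3 Choosing the parameters

The empty mechanism, which allocates and charges nothing, is $(H,0)$-robust.

**Proof of Theorem 1.** Take $\delta=n^{1/4}\sqrt{H\omega/\Lambda}$, and choose $\tau$ so that $\nu=\varepsilon$. Proposition 5 gives $\mu=2\varepsilon$ and
$$\eta=O\big(L\varepsilon+\Lambda\omega+nH\varepsilon+n^{1/4}\sqrt{\Lambda H\omega}\,\big).$$
If $\Lambda\omega\le H$, the last term absorbs $\Lambda\omega$. Otherwise the last term exceeds $H$, and the empty mechanism suffices. Now substitute the two sketches of Section 2.1. In part (b), $L\varepsilon\le\Lambda\omega$ is absorbed as well. ∎

Taking $\tau$ smaller brings $\mu$ arbitrarily close to $\varepsilon$.

**Proof of Theorem 2(a).** We may take $L=H=R=1$. If $\rho>1/6$, use the empty mechanism. If $\rho=n^{1/4}\sqrt\varepsilon+n\varepsilon$, use Theorem 1(b).

In the remaining case, $\rho\le1/6$ and $\sqrt n\,\varepsilon=\rho^{(k+3)/2}$. Use Lemma 3 with $\delta=6\rho$ and $\tau=\rho^{k+1}$. Then
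$$\nu\le2\tau(6/\delta)^k=2\rho,\qquad 2\varepsilon\sqrt{n/\tau}=2\rho,\qquad \frac{2\sqrt n\,\omega}{\delta}=\frac{\sqrt k}{3}\rho^{(k+1)/2}\le\sqrt k\,\rho .$$
Also $\varepsilon\le\omega\le\sqrt k\,\rho^{(k+3)/2}\le\rho$, so $\alpha\le26k\rho$. Proposition 5 gives $\eta=O(k\rho)$ and $\mu\le3\rho$. ∎

### 2.4 Two complements

**Removing exceptional types.** Suppose, as in [BCD], that bidders report whole types, all values are at most $H$, and the seller knows the model and can compute best responses. Then Theorem 1(b) holds with $\mu=0$ and with IR for all types. We use their device of best-responding on the bidder's behalf.

Treat good reports as before. For any other report $t$, choose a surrogate $z'_i\in\operatorname{supp}F_i$ that maximizes $\bar v-\bar P$ to within $H\varepsilon$. Here $\bar v$ and $\bar P$ are the expected value to $t$ and the expected payment of reporting $z_i'$ in $\widehat M$ against $F_{-i}$. If $\bar v\le\bar P$, exclude the bidder. Otherwise give her $X_i$ and charge the fraction $\bar P/\bar v$ of her reported value for it.

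This rule is IR. Its charges lie in $[0,H]$ and have mean $\bar P$ under $F_{-i}$. It changes the law of $z'$ by at most $2n\varepsilon$ in total variation. Steps 1, 4 and 5 therefore hold with $\Delta'=\Delta+2n\varepsilon$ in place of $\Delta$.

For a type that is not good, let $U^*=\max\{0,\sup(\bar v-\bar P)\}$. As in (5), any report gives her at most $U^*+\alpha+2H\Delta'$. Truth gives her at least $U^*-H\varepsilon-H\Delta'$. So every type has the claimed regret.

**Fewer than $k$ entry queries do not suffice.** Take two items, two bidders and $A=I_k$. Bidder 1 has a uniform type in $\{0,1\}^k$. She has value 1 if she receives the item indexed by the parity of her type, and 0 otherwise. These values extend to 1-Lipschitz functions of the type. Bidder 2 has value 1 for any nonempty bundle.

Selling bidder 1 her item and bidder 2 the other, each at price 1, is BIC and IR and earns 2. With at most $k-1$ entry queries, even adaptive and randomized ones, the allocation is independent of the parity. Expected welfare, and hence the revenue of any IR mechanism, is then at most $3/2$.

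## 3. The lower bound

The hard auction has two groups of bidders. *Sources* pay more when certain outcome bits are correlated with their types. *Targets* can be charged their full value only when those bits are unbiased. A small tilt of the sources' priors biases any bit that is correlated with their types. A robust mechanism must therefore give up revenue from one of the groups. A Hadamard matrix lets us impose this conflict on many bits at once.

We first work with finite abstract types and values in $[0,2]$. Section 3.3 embeds the types in $[0,1]^k$. Notation in this section is independent of Section 2.

### 3.1 The auction

Fix $0<w\le1/100$, powers of two $q,N,g\ge1$ and an integer $J\ge1$. Assume that
$$g\le\frac1{4w},\qquad\text{and that }J=1\text{ if }g>1 .$$
Put $m=qNg$, $\gamma=1/g$ and $C=10^4$. There are $m$ sources and $m$ targets. Let $W$ be a $q\times q$ Hadamard matrix, so its entries are $\pm1$ and $W/\sqrt q$ is orthogonal.

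A *state* is a matrix $b\in\{\pm1\}^{q\times N}$. Define
$$T(b)=W^{\mathsf T}b/\sqrt q,\qquad \chi_{a,c}(b)=\max\{-1,\min\{1,T_{a,c}(b)/C\}\}.$$

**Options and items.** Each bidder has finitely many *options*. One is *private*. Each of the others is *public* and carries a state.

Create one item for each option. Also create one item for each pair of public options that belong to different bidders and carry different states. The bundle of an option consists of all items created for it or for a pair containing it. Thus options of distinct bidders can be allocated together exactly when the public ones all carry the same state.

A bidder values a set of items at her largest value for an option whose bundle it contains, and at zero if there is none. These valuations are monotone.

**Sources.** Divide the sources into $q$ blocks of size $Ng$. Independently, each source is *idle* with probability $1-\gamma$. Otherwise she has an *active* type $\theta=(c,s)$, uniform on
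$$[N]\times\{-1,-1+2/J,\dots,1\}.$$
For source $j$ in block $a$, put
$$\phi_j((c,s),b)=1+ws\chi_{a,c}(b).$$

Given the source profile, define two $q\times N$ matrices by
$$V_{a,c}=\sum_{j\in\text{block }a}s_j\mathbf 1[c_j=c],\qquad \xi=WV/\sqrt q ,$$
where idle sources contribute zero. Let $\hat b$ be the entrywise sign of $\xi$, with zeros resolved by fair coins. Put
$$\widehat G_j=\mathbb E[s_j\chi_{a,c_j}(\hat b)\mid j\text{ active}]\in[-1,1].$$

Source $j$ has a public option $(b,\theta')$ for every state $b$ and every active type $\theta'$. Her values are:

| Type | Option $(b,\theta')$ | Private option |
|---|---|---|
| active $\theta$ | $\min\{\phi_j(\theta,b),\phi_j(\theta',b)\}$ | $0$ |
| idle | $1+w\widehat G_j$ | $2$ |

If $g=1$, the idle type is omitted.

**Targets.** Attach $g$ targets to each position $(l,c)\in[q]\times[N]$. Independently, a target has type $t=0,+1,-1$ with probabilities $0.98,\ 0.01,\ 0.01$. She has one public option for each state $b$, worth $1+t\,b_{l,c}$. Her private option is worth $2|t|$.

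Let $F$ denote this product prior.

**The benchmark $\widehat M$.** Compute $\hat b$ from the sources' reports.

- A source reporting an active type $\theta$ gets $(\hat b,\theta)$ and pays $\phi_j(\theta,\hat b)$, averaged over the coins.
- A target reporting $0$ gets her option for $\hat b$ and pays 1.
- Every other report gets the private option and pays 2.

Every truthful utility is zero at every profile, so $\widehat M$ is IR. It is also BIC:

- No type values a private option above its price.
- An active source never values $(b,\theta')$ above $\phi_j(\theta',b)$.
- A target reporting $0$ has expected utility $t\,\mathbb E\hat b_{l,c}=0$, by sign symmetry.
- If idle types exist, then $J=1$. Permuting $[N]$, or negating all the $s_j$, preserves $F$ and acts in the same way on $\chi(\hat b)$. So every active report of source $j$ has the same expected price $1+w\widehat G_j$. This equals the idle type's value.

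**Tilted priors.** Let $\lambda=w/\sqrt q$. For a position $(l,c)$ and a source $j$ in block $a$, put
$$Y_j=W_{l,a}s_j\mathbf 1[c_j=c].$$
The product prior $D^{l,c}$ gives source $j$ the density $1+\lambda Y_j$ relative to $F_j$, and leaves the targets unchanged. It has the same support as $F$, and
$$\mathrm{TV}(D_j^{l,c},F_j)=\tfrac\lambda2\,\mathbb E|Y_j|\le\frac{\lambda}{2Ng}.\tag{6}$$

### 3.2 Robust incentives cost revenue

**Lemma 6.** Let $M$ be ex-post IR with nonnegative payments. Suppose it is $(\eta,\mu)$-BIC for $F$ and for every $D^{l,c}$, where $\mu<1/100$. Then
$$\mathrm{Rev}(\widehat M,F)-\mathrm{Rev}(M,F)\ge m(10^{-5}w-2\eta).$$

*Proof.* A bidder can imitate any other type, so we may regard $M$ as a direct mechanism.

Shrink each allocated set to the bundle of the reported type's favourite option contained in it, or to the empty set if there is none. This preserves revenue and truthful utilities, and cannot increase the utility of a misreport. Each bidder now gets at most one option. Let $b$ be the common state of the allocated public options, or a fixed state if there are none.

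Every target type has probability greater than $\mu$, as does the idle type when present. These types therefore have regret at most $\eta$.

All expectations below are under $F$. Let $\ell_i$ be bidder $i$'s expected payment in $\widehat M$ minus her expected payment in $M$. Put
$$\Phi=\frac1{qN}\,\mathbb E\langle\xi,b\rangle,$$
where $\langle\cdot,\cdot\rangle$ is the entrywise inner product.

**Step 1: moments.**

Let $\sigma^2=(J+2)/(3J)\in[1/3,1]$ be the second moment of $s$ for an active type. For fixed $c$, the variables $s_j\mathbf 1[c_j=c]$ are independent, centred and bounded by 1, with variance $\sigma^2/(Ng)$. So each entry of $V$ and of $\xi$ has variance $\sigma^2$ and fourth moment at most $3\sigma^4+\sigma^2\le4$. By Hölder's inequality,
$$1\ge\mathbb E|\xi_{l,c}|\ge\frac{\sigma^3}{\sqrt{3\sigma^4+\sigma^2}}\ge\frac1{3\sqrt2}>\frac15.\tag{7}$$

For every state $b'$ we have $\langle V,T(b')\rangle=\langle\xi,b'\rangle$ and $\sum_{a,c}T_{a,c}(b')^2=qN$. Entrywise, Young's inequality gives
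$$|V|\,|T-C\chi|=|V|\,(|T|-C)_+\le\frac{|V|\,|T|^{3/2}}{\sqrt C}\le\frac{V^4+3T^2}{4\sqrt C}.$$
Hence, for any random state $b'$, however it depends on the types,
$$\big|C\,\mathbb E\langle V,\chi(b')\rangle-\mathbb E\langle\xi,b'\rangle\big|\le0.02\,qN.\tag{8}$$

**Step 2: the loss from sources.**

Fix source $j$ in block $a$. Conditional on her being active, define:

- $G_j$, the expectation of $s_j\chi_{a,c_j}(b)$;
- $e_j$, the probability that she gets no public option;
- $\pi_j$, her expected payment.

Her value for a public option is at most $\phi_j(\theta_j,b)$. So IR gives
$$\pi_j\le1-e_j+wG_j+we_j.\tag{9}$$
Her loss conditional on being active is therefore at least $w(\widehat G_j-G_j)+(1-w)e_j$.

The idle type, if present, can report a random active type. By (9), its truthful utility is at least
$$(1-e_j)(1+w\widehat G_j)-\pi_j-\eta\ \ge\ w(\widehat G_j-G_j)-2we_j-\eta .$$
Its value is at most 2, and it pays 2 in $\widehat M$. So this quantity also bounds from below the loss conditional on being idle.

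Since $\gamma\ge4w$, we have $\gamma(1-w)\ge2w$. Averaging the two cases gives
$$\ell_j\ge w(\widehat G_j-G_j)-\eta .$$

By definition, $\gamma\sum_jG_j=\mathbb E\langle V,\chi(b)\rangle$, and likewise for $\widehat G_j$ and $\hat b$. By (7), $\mathbb E\langle\xi,\hat b\rangle\ge qN/5$. Apply (8) to both $\hat b$ and $b$, and use $\gamma m=qN$. This gives
$$\frac1m\sum_{\text{sources }j}\ell_j\ge\frac wC(0.16-\Phi)-\eta.\tag{10}$$

**Step 3: the loss from targets.**

Fix a target $i$ attached to $(l,c)$. Define the following functions of the source profile, averaging over the other targets and the coins:

- $\bar b$, the mean of $b_{l,c}$ when she reports $0$;
- $e$, the probability that she gets no public option when she reports $0$;
- $u_\pm\in[0,2]$, the truthful utility of type $\pm1$;
- $f_\pm=u_\pm+e\in[0,3]$.

By ex-post IR, type $0$ pays at most $1-e$. Type $\pm1$ pays at most $2-u_\pm$. Therefore
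$$\ell_i\ge0.98\,\mathbb Ee+0.01\,\mathbb E(u_++u_-)\ge0.01\,\mathbb E(f_++f_-)\ge0.\tag{11}$$

Given the source profile, type $\pm1$ reporting $0$ has expected value at least $(1-e)\pm\bar b-e$. She pays at most $1-e$, so her utility is at least $\pm\bar b-e$.

Let $Z=\prod_j(1+\lambda Y_j)$ be the density of $D^{l,c}$ relative to $F$. The incentive constraints of type $+1$ under $D^{l,c}$ and of type $-1$ under $F$ give
$$\mathbb E[Z(\bar b-f_+)]\le\eta,\qquad \mathbb E[-\bar b-f_-]\le\eta .$$
Adding them,
$$\mathbb E[(Z-1)\bar b]\le2\eta+\mathbb E[Zf_+]+\mathbb Ef_-.\tag{12}$$

The terms in the expansion of the product $Z$ are orthogonal. Its linear part is $\lambda\sum_jY_j=w\xi_{l,c}$, which has variance at most $w^2$. Hence
$$\mathbb E(Z-1)^2\le e^{w^2}-1\le2w^2,\qquad \mathbb E(Z-1-w\xi_{l,c})^2\le e^{w^2}-1-w^2\le w^4 .$$
Since $|\bar b|\le1$, the left side of (12) is at least $w\,\mathbb E[\xi_{l,c}\bar b]-w^2$. On the right side,
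$$\mathbb E[Zf_+]\le\mathbb Ef_++\tfrac12\mathbb E(Z-1)^2+\tfrac12\mathbb Ef_+^2\le\tfrac52\mathbb Ef_++w^2 .$$
Together with (11), these bounds give
$$\mathbb E[\xi_{l,c}\bar b]\le2w+\frac{2\eta+250\ell_i}w .$$

The right side is nonnegative. The target's type is independent of $\xi$ and is nonzero with probability $0.02$. Since $\mathbb E|\xi_{l,c}|\le1$ and $2w\le0.02$,
$$\mathbb E[\xi_{l,c}b_{l,c}]\le0.04+\frac{2\eta+250\ell_i}w .$$
Let $\bar\ell\ge0$ be the average loss of a target. Every position has the same number of targets, so
$$\Phi\le0.04+\frac{2\eta+250\bar\ell}w.\tag{13}$$

**Step 4: the total loss.**

By (10) and (13), the total loss divided by $m$ is at least
$$\frac{0.12\,w}C-\frac{2\eta+250\bar\ell}C-\eta+\bar\ell\ \ge\ 10^{-5}w-2\eta .\qquad∎$$

### 3.3 Proof of Theorem 2(b)

Let $m$ be the largest power of two that is at most $n/2$, so $m>n/4$. Use the auction above, together with $n-2m$ bidders who value everything at zero. By IR these extra bidders pay nothing.

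Suppose all the tilted priors are admissible. Then a robust mechanism has $n\eta\ge m(10^{-5}w-2\eta)$ by Lemma 6, and so
$$\eta\ge10^{-6}w.\tag{14}$$

**Embedding the types.** Take $A=I_k$, and let $\mathbf 1$ be the all-ones vector. Place the target types at $\frac13\mathbf 1$, $\frac23\mathbf 1$ and $\mathbf 1$. Place the idle type at $\frac14\mathbf 1$. We will place the active types at distinct points $z_\theta\in[\frac12,1]^k$ so that
$$|\phi_j(\theta,b)-\phi_j(\theta',b)|\le8\|z_\theta-z_{\theta'}\|_\infty.\tag{15}$$
Give every option the value zero at the origin.

For a fixed bidder, any two of these points that are not both active are at distance at least $1/4$. So each option's value is 8-Lipschitz on them. By McShane's extension theorem and truncation, it extends to an 8-Lipschitz function $\mathbb R^k\to[0,2]$. Taking maxima over options preserves the Lipschitz constant.

Dividing all values and payments by 8 gives a normalized instance, and changes (14) only by a factor of 8. It remains to choose parameters so that (15) holds and the tilts are admissible. We give two choices.

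**Choice I: every source moves slightly.** Let
$$w=\tfrac1{100}\min\{1,(n\varepsilon^2)^{1/4}\},\qquad N=g=1,\qquad q=m,\qquad J=\lfloor1/\lambda\rfloor .$$
Place the active type with parameter $s$ at $\frac34\mathbf 1+\frac{ws}8e_1$. Then (15) holds.

By (6), the original and tilted distribution functions of $s$ differ by at most $\lambda/2\le1/(J+1)$. This is at most the mass of one original atom. The quantile coupling therefore moves each source by at most one grid step. In every $\ell_p$ norm, that step has length
$$\frac w{4J}\le\frac{w\lambda}2=\frac{w^2}{2\sqrt m}\le\frac{w^2}{\sqrt n}\le\varepsilon .$$
So all tilts are admissible.

**Choice II: every source changes rarely.** Let
$$w=\tfrac1{100}\min\{1,\ n\varepsilon,\ (n\varepsilon^2)^{1/(k+3)}\},\qquad J=1 .$$
Let $g_*$ and $N_*$ be the largest powers of two that are at most $1/(4w)$ and $w^{-k}$, respectively. Choose powers of two $g\le g_*$ and $N\le N_*$ with $Ng=\min\{m,N_*g_*\}$, and put $q=m/(Ng)$.

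The cube $[\frac12,1]^k$ contains at least $(2/w)^k\ge2N$ points at pairwise $\ell_\infty$ distance at least $w/4$. Place the $2N$ active types at such points. The left side of (15) is at most $2w$, so (15) holds.

We have $Ng\ge\min\{n/4,\ w^{-(k+1)}/16\}$. The choice of $w$ gives $w^2\le n^2\varepsilon^2/4$ and $w^{k+3}\le n\varepsilon^2/16$. Hence $w^2\le n\varepsilon^2Ng$. By (6),
$$\mathrm{TV}(D_j^{l,c},F_j)\le\frac w{2Ng\sqrt q}=\frac w{2\sqrt{mNg}}\le\frac w{\sqrt{nNg}}\le\varepsilon .$$
So all tilts are admissible.

**Conclusion.** We have
$$\rho\le\min\{1,(n\varepsilon^2)^{1/4}\}+\min\{1,\ n\varepsilon,\ (n\varepsilon^2)^{1/(k+3)}\}.$$
One of the two choices therefore has $w\ge\rho/200$, and (14) gives $\eta=\Omega(\rho)$. ∎

## 4. Scope

Theorem 2 determines the dependence on $n$ and $\varepsilon$ for the class of Lipschitz valuations treated in [BCD, CD, BDMPV]. When $k$ grows, the upper and lower bounds differ by a factor $O(k)$.

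The hard instances use complementarities and exponentially many items. Better rates may hold for restricted classes, such as additive valuations.

On normalized instances with fixed $k$, the mechanism of Theorem 2(a) uses $\mathrm{poly}(1/\varepsilon)\cdot\log n$ model samples per bidder in expectation, with an exponent that grows with $k$. The mechanism of [BDMPV] makes fewer calls, but to stronger oracles.
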